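\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\usepackage[margin=2.5cm]{geometry}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ra}{\rightarrow}
\newcommand{\eps}{\epsilon}
\newcommand{\h}{\mathrm{h}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}

\numberwithin{equation}{section}
\newtheorem*{thm1}{Theorem}
\newtheorem*{cor1}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exap}[thm]{Example}

\title{Asymptotic Highest Weights of Syzygies of Projective Varieties}
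\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

This paper determines, asymptotically, which irreducible representations occur in the syzygies of a variety with a reductive group action. We show that for a sufficiently positive embedding, in every strand of the resolution, each dominant weight inside an explicit polytope occurs, and that the logarithm of its multiplicity is an explicit entropy. In particular, we find which Schur functors occur in the syzygies of high degree Veronese embeddings.

Let $X$ be a projective variety over $\C$ of dimension $n\geq 1$, possibly singular. Let $A$ be a very ample line bundle on $X$, and put:
\[ L_d=A^{\otimes d},\qquad V_d=H^0(X,L_d),\qquad N=N_d=\dim V_d,\qquad r_d=N_d-1. \]
The space $K_{p,q}(X;L_d)$ of minimal $p$-th syzygies of degree $p+q$ of $\bigoplus_m V_{md}$ over $\Sym V_d$ is the homology of:
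\[ \wedge^{p+1}V_d\otimes V_{(q-1)d}\ra \wedge^{p}V_d\otimes V_{qd}\ra \wedge^{p-1}V_d\otimes V_{(q+1)d}. \]
Let $G\subseteq \GL(V_1)$ be a connected reductive group that preserves $X$ and contains the scalars. Any linearized action of a connected reductive group is brought to this form by passing to the image and adjoining the scalars. Fix a maximal torus $T$ and a choice of positive roots. Restriction to the scalars assigns a degree to each weight of $T$. The convex hull $\Delta$ of the weights of $V_1$ is a full-dimensional polytope in the hyperplane of degree one. The space $K_{p,q}(X;L_d)$ is a representation of $G$ whose weights have degree $(p+q)d$, and we want to know how it decomposes.

Ein and Lazarsfeld \cite{EL} proved that for smooth $X$ and $1\leq q\leq n$, the group $K_{p,q}(X;L_d)$ is nonzero for almost all $p\in[1,r_d]$. Park \cite{P1,P2} showed that the nonvanishing range begins at order $d^{q-1}$ and extends at least to $r_d-O(d^{n-q})$. Much less is known about the representations. For $X=\P^n$, Fulger and Zhou \cite{FZ} studied the growth of the Schur decomposition, chiefly for fixed $p$. Bruce, Erman, Goldstein and Yang \cite{BEGY} computed it for $\P^2$ in low degrees, and Haase and Zhang \cite{HZ} proved vanishing and nonvanishing results for individual torus weights. For toric $X$, Zhou \cite{Z} described the closure of the set of normalized torus weights when $p$ is proportional to $r_d$. That description sees neither individual weights nor multiplicities. Moreover, for nonabelian $G$ the set of torus weights does not determine the set of highest weights.

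To state our result, list the weights of $V_d$ with multiplicity as $\mu_1,\dots,\mu_N$, and let $\bar\mu$ be their average. The weight polytope of $\wedge^kV_d$ and its dilates about the point $k\bar\mu$ are:
\[ \Sigma_{k,d}=\Big\{\sum t_i\mu_i \ \Big|\ 0\leq t_i\leq 1,\ \sum t_i=k\Big\},\qquad
\Sigma_{k,d}(\theta)=k\bar\mu+\theta\,(\Sigma_{k,d}-k\bar\mu). \]
With $\h(t)=-t\log t-(1-t)\log(1-t)$, define the entropy:
\[ S_d(\lambda)=\max\Big\{\sum \h(t_i)\ \Big|\ 0\leq t_i\leq 1,\ \sum t_i\mu_i=\lambda\Big\}. \]

\begin{thm1}[\ref{main}]
Fix $1\leq q\leq n$ and $0<\eps<1$. There is a constant $C$ such that the following hold whenever:
\begin{equation}\label{range}
d\geq C,\qquad C\,(d^{q-1}+\log d)\ \leq\ p\ \leq\ r_d-C\,(d^{n-q}+\log d).
\end{equation}
\begin{enumerate}[(i)]
\item Every weight of $K_{p,q}(X;L_d)$ lies in $\Sigma_{p+q,d}(1+\eps)$.
\item Every dominant weight $\lambda\in\Sigma_{p+q,d}(1-\eps)$ is the highest weight of an irreducible summand of $K_{p,q}(X;L_d)$. Its multiplicity $m_\lambda$ satisfies:
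\[ (1-\eps)\,S_d(\lambda)\ \leq\ \log m_\lambda\ \leq\ (1+\eps)\,S_d(\lambda). \]
\end{enumerate}
\end{thm1}

Part (ii) is a statement about every lattice point, including those on the walls of the Weyl chamber. Up to the constant, (\ref{range}) is the nonvanishing range of \cite{EL,P2}; the logarithms matter only for $q=1$ and $q=n$. For $q\geq2$, the order $d^{q-1}$ cannot be lowered, by \cite{P1}.

The polytopes have a limit after rescaling. Let $\mathsf m$ be the Duistermaat--Heckman probability measure on $\Delta$, that is, the limiting distribution of the points $\mu_i/d$. Put $\Delta(0)=\Delta$, and for $0<a<1$ put:
\[ \Delta(a)=\Big\{\frac1a\int x\,t(x)\,d\mathsf m(x)\ \Big|\ t:\Delta\ra[0,1],\ \int t\,d\mathsf m=a\Big\}. \]

\begin{thm1}[\ref{shape}]
Fix $1\leq q\leq n$. Suppose that $p/r_d\ra a\in[0,1)$ and $p/(d^{q-1}+\log d)\ra\infty$. Then the highest weights of $K_{p,q}(X;L_d)$, divided by $(p+q)d$, converge in the Hausdorff metric to the dominant part of $\Delta(a)$. The number of distinct irreducible representations in $K_{p,q}(X;L_d)$ is asymptotic to:
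\[ \frac{\vol\Delta(a)}{|\mathsf W|}\,(pd)^{\dim\Delta}, \]
where $\mathsf W$ is the Weyl group and volume is normalized by the lattice of weights of degree zero.
\end{thm1}

For a toric variety $\mathsf m$ is normalized Lebesgue measure, and $\Delta(a)$ is the body found in \cite{Z}. For projective space we obtain the following.

\begin{cor1}[\ref{veronese}]
Let $X=\P^n$, $A=\O(1)$ and $1\leq q\leq n$.
\begin{enumerate}[(i)]
\item If $p/(d^{q-1}+\log d)\ra\infty$ and $p/d^n\ra0$, then $K_{p,q}$ contains the Schur module $\mathbb S_\lambda\C^{n+1}$ for a proportion tending to $1$ of the partitions $\lambda$ of $(p+q)d$ with at most $n+1$ parts.
\item There is a constant $C$ such that in the range (\ref{range}), $K_{p,q}$ contains a nonzero $\mathrm{SL}_{n+1}$-invariant if and only if $n+1$ divides $(p+q)d$.
\end{enumerate}
\end{cor1}

We do not determine what happens in the thin layer around the boundary of $\Sigma_{p+q,d}$, and we obtain multiplicities only on a logarithmic scale. Nor do we address the conjecture of \cite{EL} on the exact endpoints of the Veronese strands.

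We now describe the plan of the proof. Part (i) of Theorem \ref{main} and the upper bound in (ii) can be read off from the Koszul complex, so the problem is to produce representations. In \cite{Z}, weights are produced by choosing torus stable secant spaces in the construction of \cite{EL}. This is not available for general $G$: if $X$ is homogeneous, then $V_d$ is irreducible and there are no proper stable secant spaces at all. Weyl's formula expresses $m_\lambda$ through weight multiplicities, but as an alternating sum, so lower bounds on those do not help.

We work with matrix coefficients instead. Take disjoint subschemes $Z,Z'\subset X$ of dimensions $q-1$ and $n-q$, with no invariance required, and put $k=p+q$. A $k$-dimensional space $Q'$ of sections vanishing on $Z'$ gives a syzygy $u$. A $k$-dimensional quotient $Q$ of $V_d$ whose kernel vanishes on $Z$ gives a linear form $\phi$ on syzygies, as in \cite{EL,Z}. In Section 2 we show that:
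\begin{equation}\label{idea}
\phi(g\cdot u)=\ell(g)\cdot\det(gQ'\ra Q)
\end{equation}
for general $g\in G$. Here $\ell$ is a rational function on $G$ that does not depend on $d$, $Q$ or $Q'$. It can be viewed as a holomorphic linking number of $gZ'$ and $Z$, in the spirit of \cite{KR}. Pairing an explicit cycle with an explicit cocycle is also the idea behind the proof of nonvanishing in \cite{EEL}.

It remains to show that functions of the form (\ref{idea}) have a nonzero Fourier coefficient at $\lambda$. We average over a random choice of $Q$ and $Q'$. This replaces the determinant by $\det(1-\Gamma+g\Gamma)$, for a Hermitian operator $0\leq\Gamma\leq1$ on $V_d$; in statistical mechanics such an average is called a quasi-free state. In Section 3 we choose $\Gamma$ so that its moment is exactly $\lambda$. In Section 4 we integrate over a maximal compact subgroup against the highest weight matrix coefficient of $\lambda$. The linear phases cancel and leave a positive Gaussian integral. This last step is modelled on the use of the shifting trick and the central limit theorem for tensor powers in \cite{FW}; see also \cite{TZ}, and \cite{BH} for counting by maximum entropy. Section 5 treats the limit shape.

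\section{Syzygies from linked subschemes}

Throughout, $q$ is fixed with $1\leq q\leq n$, and we write $L=L_d$ and $V=V_d$. We take $d$ so large that $V_1^{\otimes e}\ra V_e$ is surjective and $H^j(X,L_e)=0$ for all $e\geq d$ and $j>0$.

\subsection{Key lemma} Let $M$ be the kernel of the evaluation map $V\otimes\O_X\ra L$, and put:
\[ H_k=\ker\big(H^q(X,\wedge^kM)\ra\wedge^kV\otimes H^q(X,\O_X)\big). \]

\begin{prop}\label{quotient}
The representation $H_{p+q}$ is a quotient of $K_{p,q}(X;L)$.
\end{prop}

\begin{proof}
Let $k=p+q$. The bundle $\wedge^kM$ is resolved by the equivariant complex:
\[ \mathcal C:\quad \wedge^kV\otimes\O_X\ra\wedge^{k-1}V\otimes L\ra\cdots\ra L^{\otimes k}, \]
placed in degrees $0,\dots,k$. So $H_k$ is the image of $\mathbb H^q(\mathcal C^{\geq1})\ra\mathbb H^q(\mathcal C)$. The terms of $\mathcal C^{\geq1}$ have no higher cohomology. Hence $\mathbb H^q(\mathcal C^{\geq1})=K_{p,q}$ for $q\geq2$. For $q=1$ it is the space of Koszul cycles, and the boundaries map to zero in $\mathbb H^1(\mathcal C)$.
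\end{proof}

Fix a maximal compact subgroup $U\subset G$ containing the compact part of $T$, and a $U$-invariant Hermitian product on $V_1$. Give $V$ the quotient norm from $V_1^{\otimes d}$. We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert--Schmidt norms. A function on $G$ is \emph{homogeneous of degree $e$} if multiplying $g$ by a scalar $z$ multiplies its value by $z^e$.

\begin{lem}\label{key}
There are regular functions $\varphi_1,\varphi_2$ on $G$, homogeneous of the same degree with $\varphi_1(1)=\varphi_2(1)=1$, and a constant $c>0$, such that the following holds for all $d\gg0$. There is an orthogonal decomposition:
\[ V=E\oplus W\oplus E',\qquad \dim E=O(d^{q-1}),\qquad \dim E'=O(d^{n-q}). \]
For $\dim E\leq k\leq N-\dim E'$, let $F_k=\det E\wedge\big(\wedge^{k-\dim E}W\big)\subset\wedge^kV$, and let $P$ be the orthogonal projection onto $F_k$. Then there are linear maps:
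\[ \iota:F_k\ra H_k,\qquad \pi:H_k\ra F_k,\qquad j:F_k\ra\wedge^kV, \]
such that $j$ differs from the inclusion by at most $e^{-cd}$ in norm, and:
\begin{equation}\label{coefficient}
\varphi_2(g)\,\pi g\iota=\varphi_1(g)\,Pgj\qquad\text{for all }g\in G.
\end{equation}
\end{lem}

\subsection{Proof of Lemma \ref{key}} We first choose the two subschemes. They do not depend on $d$.

\begin{lem}\label{linked}
There are disjoint closed subschemes $Z,Z'\subset X$ of dimensions $q-1$ and $n-q$, and a class $\alpha\in\Ext^q(\O_{Z'},\O_X)$, such that the image $\eta$ of $\alpha$ under:
\[ \Ext^q(\O_{Z'},\O_X)\ra H^q_{Z'}(X,\O_X)\cong H^q_{Z'}(X,\I_Z)\ra H^q(X,\I_Z) \]
is nonzero and maps to zero in $H^q(X,\O_X)$.
\end{lem}

\begin{proof}
Take a subvariety $Y\subseteq X$ of dimension $q$, and let $Z$ be a divisor on $Y$ in $|L_m|_Y|$. By duality, $h^q(Y,L_m^{-1})=h^0(Y,\omega_Y\otimes L_m)$, which tends to infinity with $m$. The exact sequence:
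\[ H^{q-1}(\O_Z)\ra H^q(Y,L_m^{-1})\ra H^q(\O_Y) \]
shows that $h^{q-1}(\O_Z)>h^{q-1}(\O_X)$ for large $m$. Then there is a nonzero $\eta$ in the kernel of $H^q(\I_Z)\ra H^q(\O_X)$.

Let $Z'_0$ be the intersection of $q$ general members of $|A|$. It has dimension $n-q$ and misses $Z$. Its complement is a union of $q$ affine open sets, so $H^q(X\setminus Z_0',\I_Z)=0$. Hence $\eta$ comes from:
\[ H^q_{Z_0'}(X,\I_Z)\cong H^q_{Z'_0}(X,\O_X)=\varinjlim_s\ \Ext^q(\O_X/\I_{Z_0'}^s,\O_X), \]
where the last equality is \cite[Thm. 2.8]{Gr}. Take for $Z'$ a sufficiently large thickening of $Z'_0$.
\end{proof}

We also write $\alpha$ for its image in $H^q_{Z'}(X,\O_X)$. Fix a linear form $\beta$ on $H^q(X,\I_Z)$ with $\beta(\eta)=1$. On the dense open set $G^\circ=\{g\mid gZ'\cap Z=\emptyset\}$, define $\ell(g)$ to be the value of $\beta$ on the image of $g\alpha$ under:
\[ H^q_{gZ'}(X,\O_X)\cong H^q_{gZ'}(X,\I_Z)\ra H^q(X,\I_Z). \]
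Thus $\ell(1)=1$. Let $J=H^0(\I_Z\otimes L)$ and $J'=H^0(\I_{Z'}\otimes L)$.

\begin{lem}\label{cycle}
For each decomposable $w\in\wedge^kJ'$ there is a class $\tilde u(w)\in H^q_{Z'}(X,\wedge^kM)$ whose image in $\wedge^kV\otimes H^q_{Z'}(X,\O_X)$ is $w\otimes\alpha$. Its image $u(w)$ in $H^q(X,\wedge^kM)$ lies in $H_k$.
\end{lem}

\begin{proof}
We may assume that $w$ generates $\wedge^kQ'$ for a $k$-dimensional subspace $Q'\subseteq J'$. The Koszul complex:
\[ \mathcal K:\quad \wedge^kQ'\otimes L^{-k}\ra\cdots\ra Q'\otimes L^{-1}\ra\O_X \]
has an augmentation to $\O_{Z'}$. The generator $w$ identifies $\mathcal K^\vee$ with the subcomplex of $\mathcal C$ whose terms are $\wedge^{k-i}Q'\otimes L^{\otimes i}$. Dualizing the augmentation, we get morphisms:
\[ R\mathcal Hom(\O_{Z'},\O_X)\ra\mathcal K^\vee\ra\mathcal C\simeq\wedge^kM\ra\wedge^kV\otimes\O_X. \]
Their composite is $w$ times the dual of $\O_X\ra\O_{Z'}$. The source is supported on $Z'$, so $\alpha$ defines a class $\tilde u(w)$ with supports in $Z'$ and with the stated image. The last assertion holds because $\alpha$ maps to zero in $H^q(X,\O_X)$.
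\end{proof}

\begin{lem}\label{orthogonal}
There is $c'>0$ such that $|\langle x,x'\rangle|\leq e^{-c'd}\|x\|\|x'\|$ for all $d\gg0$, $x\in J^\perp$ and $x'\in J'^\perp$.
\end{lem}

\begin{proof}
Let $E_e\subseteq V_1^{\otimes e}$ be the orthogonal complement of the kernel of $V_1^{\otimes e}\ra H^0(Z,L_e)$, and define $E_e'$ in the same way from $Z'$. The isometric embedding of $V$ in $V_1^{\otimes d}$ identifies $J^\perp$ and $J'^\perp$ with $E_d$ and $E'_d$. Since $Z$ and $Z'$ are disjoint, we can fix $e$ such that the two kernels span $V_1^{\otimes e}$. Then $E_e\cap E'_e=0$, so the product of the orthogonal projections onto $E_e$ and $E_e'$ has norm $\vartheta<1$.

For each of $Z$ and $Z'$, the kernels form a two-sided ideal of the tensor algebra. So with $s=\lfloor d/e\rfloor$ we have $E_d\subseteq E_e^{\otimes s}\otimes V_1^{\otimes(d-se)}$, and likewise for $E'_d$. This gives the bound $\vartheta^s$.
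\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Put $E=J^\perp$, $W=J\cap J'$ and $E'=(E\oplus W)^\perp$. Then $\dim E\leq h^0(Z,L)$ and $\dim E'\leq h^0(Z',L)$, which gives the dimension bounds.

Let $R$ be the orthogonal projection of $V$ onto $J'$, and let $j$ be the restriction of $\wedge^kR$ to $F_k$. On $E\oplus W$, the map $R$ is within $e^{-c'd}$ of the inclusion, by Lemma \ref{orthogonal}. So $j$ is within $Ne^{-c'd}$ of the inclusion. An orthonormal basis of $W$ gives an orthonormal basis of $F_k$ consisting of decomposable vectors $v$. Define $\iota$ on this basis by $\iota(v)=u(jv)$.

Next we claim that the composite $\wedge^kM\ra\wedge^kV\otimes\O_X\xrightarrow{P}F_k\otimes\O_X$ factors through a map:
\[ \sigma:\wedge^kM\ra F_k\otimes\I_Z. \]
Each coordinate of the composite is induced by the orthogonal projection of $V$ onto a $k$-dimensional subspace $Q\supseteq E$. The kernel of this projection lies in $J$. So on $Z$, evaluation factors through a surjection $Q\otimes\O_Z\ra L|_Z$, and $M|_Z$ maps into its kernel. That kernel is locally free of rank $k-1$, so its $k$-th exterior power vanishes. This proves the claim. Let $\pi$ be the restriction of $(1\otimes\beta)\circ H^q(\sigma)$ to $H_k$.

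Now let $g\in G^\circ$. The class $g\tilde u(jv)$ has supports in $gZ'$, and $\I_Z=\O_X$ near $gZ'$. By Lemma \ref{cycle}, $\sigma$ therefore sends this class to $(Pgjv)\otimes g\alpha$. Hence:
\begin{equation}\label{linking}
\pi g\iota=\ell(g)\,Pgj\qquad\text{for } g\in G^\circ.
\end{equation}
Apply this for one fixed large $d$ and $k=\dim E$. Then $F_k$ is a line, and $\pi g\iota$ and $Pgj$ are regular functions of $g$. They are homogeneous of the same degree, and take the same nonzero value at $1$. Dividing by that value, we obtain $\varphi_1$ and $\varphi_2$ with $\varphi_1=\ell\varphi_2$ on $G^\circ$. Since $\ell$ is independent of $d$ and $k$, equation (\ref{linking}) now gives (\ref{coefficient}) on $G^\circ$ in all cases, and hence on $G$.
\end{proof}

\section{Operators with prescribed moment}

The aim of this section is Proposition \ref{Gamma}, which constructs the operator $\Gamma$ from the Introduction. We fix $0<\eps<1$, and for $0<k<N$ we put:
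\[ \kappa=\min(k,N-k). \]
The letter $c$ denotes positive constants. These, and the constants implied by $O(\cdot)$, may depend on $X,A,G,q,\eps$ and the choices already made. They do not depend on $d,k,\lambda$, or on the constant $C$ in (\ref{range}), which is chosen last.

Let $\fu$ be the Lie algebra of $U$, and write $|\cdot|$ for the operator norm on $V_1$. A weight $\lambda$ defines a linear form $\lambda:\fu\ra i\mathbb R$, by extending it by zero on the root spaces. The $d$-th roots of unity act trivially on $V$, so for $g\in U$ we put:
\[ \delta(g)=\min\Big(1,\ d\cdot\min_{\zeta^d=1}|g-\zeta|\Big). \]
Let $P_W$ be the orthogonal projection of $V$ onto $W$. Note that $W$ has codimension $O(N/d)$.

\begin{lem}\label{spread}
For $d\gg0$, $g\in U$ and $\xi\in\fu$, the induced operators on $V$ satisfy:
\begin{align*}
\|g-1\|&\leq2\delta(g), & \|P_W(g-1)P_W\|_2^2&\geq cN\delta(g)^2,\\
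\|\xi\|&\leq d|\xi|, & \|P_W\xi P_W\|_2^2&\geq cNd^2|\xi|^2.
\end{align*}
\end{lem}

\begin{proof}
The upper bounds hold already on $V_1^{\otimes d}$. The lower bound for $\xi$ follows from the one for $g$ by differentiating. Compressing to $W$ lowers $\|g-1\|_2^2$ by at most $2\,\mathrm{codim}(W)\,\|g-1\|^2$. So it suffices to prove that $y:=N^{-1/2}\|g-1\|_2\geq c\,\delta(g)$.

Let $s_0,\dots,s_m$ be a basis of $V_1$ of eigenvectors of $g$, with eigenvalues $z_0,\dots,z_m$. Choose $i$ to maximize $\theta=|\arg(z_i/z_0)|\in[0,\pi]$, and let $e=\lfloor d/2\rfloor$. There is an integer $0\leq b\leq e$ with $|(z_i/z_0)^b-1|\geq c\min(1,d\theta)$. Multiplication by $s_0^e$ and by $s_0^{e-b}s_i^b$ gives two injections $V_{d-e}\ra V$. They send an eigenvector to two eigenvectors whose eigenvalues have ratio $(z_i/z_0)^b$. Therefore:
\[ 2\|g-1\|_2^2\geq\tfrac12N_{d-e}\,|(z_i/z_0)^b-1|^2, \]
and so $y\geq c\min(1,d\theta)$. This finishes the proof if $d\theta\geq1$. In any case, all eigenvalues of $g$ on $V$ are within $d\theta$ of $z_0^d$, so $y\geq|z_0^d-1|-d\theta$. If $d\theta<1$, we conclude that $\delta(g)=O(d\theta+|z_0^d-1|)=O(y)$.
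\end{proof}

\begin{defn}
A number $t$ is \emph{$B$-balanced} if the ratios $t/(k/N)$ and $(1-t)/(1-k/N)$ both lie in $[B^{-1},B]$.
\end{defn}

\begin{lem}\label{balanced}
There is a constant $B$ such that for $d\gg0$, each $\lambda\in\Sigma_{k,d}(1-\eps)$ can be written as $\lambda=\sum t_i\mu_i$ with all $t_i$ $B$-balanced and:
\[ \sum\h(t_i)\geq(1-\tfrac\eps2)\,S_d(\lambda). \]
Moreover:
\begin{equation}\label{Slower}
S_d(\lambda)\geq\eps\,\kappa\log(N/\kappa).
\end{equation}
\end{lem}

\begin{proof}
Comparing degrees shows that any expression $\lambda=\sum t_i\mu_i$ has $\sum t_i=k$. By definition there is one of the form:
\begin{equation}\label{mixture}
t_i=(1-\eps)t_i'+\eps k/N,\qquad 0\leq t_i'\leq1.
\end{equation}
Concavity of $\h$ gives $S_d(\lambda)\geq\eps N\h(k/N)$, which implies (\ref{Slower}). For the rest, the symmetry $t_i\mapsto1-t_i$ allows us to assume $k\leq N/2$.

Let $s\in V_1$ be a weight vector of weight $\nu$, and fix $0<\theta<1$. With $e=\lfloor\theta d\rfloor$, the injection $s^{d-e}:V_e\ra V$ shows that a fixed positive proportion of the points $\mu_i/d$ lie within $\theta\cdot\mathrm{diam}\,\Delta$ of $\nu$. We apply this to the vertices $\nu$ of $\Delta$. First, it follows that $\bar\mu/d$ stays in a compact subset of the relative interior of $\Delta$. Second, given such a compact subset, there is $B_1\geq1$ such that each of its points has the form $\sum \varpi_i\mu_i/d$ with $0\leq\varpi_i\leq B_1/N$. Indeed, for small $\theta$ the subset lies in the convex hull of the averages of the clusters near the vertices.

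By (\ref{mixture}) and the first fact, $\lambda/(kd)=(1-\frac\eps2)x+\frac\eps2\bar\mu/d$ with $x$ in a fixed compact subset of the relative interior of $\Delta$. Write $x=\sum\varpi_i\mu_i/d$ as in the second fact. If $k\leq N/(2B_1)$, take $t_i=(1-\frac\eps2)k\varpi_i+\frac\eps2k/N$. Otherwise use (\ref{mixture}). In both cases the $t_i$ are $B_0$-balanced, for a constant $B_0$.

It remains to arrange the entropy bound. We have:
\[ \sum\h(t_i)\geq k\log\frac N{B_0k},\qquad S_d(\lambda)\leq N\h(k/N)\leq k+k\log\frac{N}k. \]
So our $t_i$ already work if $k/N$ is below a small constant. Otherwise, let $t^*$ attain the maximum defining $S_d(\lambda)$, and replace $t$ by $(1-\frac\eps2)t^*+\frac\eps2t$. The entropy bound holds by concavity. The entries are balanced with a larger constant, because $k/N$ is bounded away from $0$ and $1$.
\end{proof}

\begin{lem}\label{ball}
If $\lambda\in\Sigma_{k,d}(1-\eps)$, then every real weight $\lambda'$ within distance $c\kappa d$ of $\lambda$ has the form $\sum t'_i\mu_i$ with $0\leq t'_i\leq1$.
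\end{lem}

\begin{proof}
By Lemma \ref{spread}, $\sum\langle\mu_i,y\rangle^2\geq cNd^2|y|^2$ for real cocharacters $y$. So we can solve $\sum\langle\mu_i,y\rangle\mu_i=\lambda'-\lambda$, and the solution has $\langle\mu_i,y\rangle=O(|\lambda'-\lambda|/(Nd))$. The $t_i$ of Lemma \ref{balanced} are at distance at least $\kappa/(BN)$ from $0$ and $1$. Take $t'_i=t_i+\langle\mu_i,y\rangle$.
\end{proof}

\begin{prop}\label{Gamma}
Assume (\ref{range}) with $C$ sufficiently large. Let $k=p+q$ and $\lambda\in\Sigma_{k,d}(1-\eps)$. There is a Hermitian operator $\Gamma$ on $V$, equal to $1$ on $E$ and to $0$ on $E'$, such that:
\begin{enumerate}[(a)]
\item $\tr(\Gamma\xi)=\lambda(\xi)$ for all $\xi\in\fu$, and in particular $\tr\Gamma=k$;
\item the eigenvalues $\tau_i$ of $\Gamma$ on $W$ are $2B$-balanced;
\item $\sum\h(\tau_i)\geq(1-\frac34\eps)\,S_d(\lambda)$.
\end{enumerate}
\end{prop}

\begin{proof}
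In an orthonormal weight basis of $V$, let $\Gamma_0$ be the diagonal operator with the entries $t_i$ of Lemma \ref{balanced}. It satisfies (a), since root vectors have zero diagonal. Let $\Gamma_1$ be $1$ on $E$, $0$ on $E'$, and $P_W\Gamma_0P_W$ on $W$. Its eigenvalues on $W$ are $B$-balanced. If $k\leq N/2$, then:
\[ \|\Gamma_1-\Gamma_0\|_1\leq\dim E+2\,\mathrm{codim}(W)\,\|\Gamma_0\|=O(d^{q-1}+k/d). \]
If $k>N/2$, we apply the same estimate to $1-\Gamma_1$ and $1-\Gamma_0$, and get $O(d^{n-q}+(N-k)/d)$. By (\ref{range}), in both cases $\|\Gamma_1-\Gamma_0\|_1=O(\kappa/C)$.

We correct the moment by setting $\Gamma=\Gamma_1+iP_W\xi_0P_W$ with $\xi_0\in\fu$. Condition (a) becomes the real linear system:
\[ \tr(P_W\xi_0P_W\xi)=-i\tr\big((\Gamma_0-\Gamma_1)\xi\big)\qquad\text{for all }\xi\in\fu. \]
By Lemma \ref{spread}, the left side is a negative definite form with eigenvalues of size at least $cNd^2$. The right side is $O(\kappa d|\xi|/C)$. So there is a solution, and it satisfies $\|\Gamma-\Gamma_1\|\leq d|\xi_0|=O(\kappa/(CN))$. This gives (b) for large $C$. Taking $\xi$ scalar in (a) gives $\tr\Gamma=k$.

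Finally, $\tau:=\|\Gamma-\Gamma_0\|_1=O(\kappa/C)$. By Lidskii's inequality, the ordered lists of eigenvalues of $\Gamma$ and $\Gamma_0$ have $\ell^1$-distance at most $\tau$. The function $\h$ is concave and satisfies $|\h(s)-\h(t)|\leq\h(|s-t|)$. Hence:
\[ \Big|\sum\h(\tau_i)-\sum\h(t_i)\Big|\leq N\h(\tau/N)=O\Big(\frac{\log C}C\Big)\,\kappa\log(N/\kappa). \]
Now (c) follows from Lemma \ref{balanced}.
\end{proof}

\section{Asymptotics of highest weights}

We now turn to the main theorem. Assume (\ref{range}) with $C$ large, and put $k=p+q$. Then $\dim E\leq k\leq N-\dim E'$ and $\kappa\geq\frac12C\log d$. Fix a dominant weight $\lambda\in\Sigma_{k,d}(1-\eps)$, and take $\Gamma$ as in Proposition \ref{Gamma}.

Let $v_\lambda$ be a unit highest weight vector in the irreducible representation of highest weight $\lambda$, and put $\psi(g)=\langle gv_\lambda,v_\lambda\rangle$. With the maps of Lemma \ref{key}, and Haar measure of total mass one, define operators on $F_k$:
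\[ f(g)=\pi g\iota,\qquad \Phi=\int_U\overline{\psi(g)}\,f(g)\,dg. \]
By Schur orthogonality, the rank of $\int\overline{\psi(g)}\,g\,dg$ on any representation is the multiplicity of $\lambda$ in that representation. So Proposition \ref{quotient} gives:
\begin{equation}\label{rank}
m_\lambda\geq\mathrm{rank}\,\Phi.
\end{equation}

To test $\Phi$, choose an orthonormal basis $(w_i)$ of $W$ with $\Gamma w_i=\tau_iw_i$. For a set $I$ of indices, let $e_I$ be the wedge of a unit vector of $\det E$ with the $w_i$, $i\in I$, and put:
\[ \rho(I)=\prod_{i\in I}\tau_i\prod_{i\notin I}(1-\tau_i). \]
This is the probability of $I$ when each index $i$ is included independently with probability $\tau_i$. The $e_I$ with $|I|=k-\dim E$ form an orthonormal basis of $F_k$. Let $\rho_k$ be the diagonal operator on $F_k$ with entries $\rho(I)$. Expanding a determinant by columns gives:
\begin{equation}\label{D}
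D(g):=\det(1-\Gamma+g\Gamma)=\sum_I\rho(I)\,\langle ge_I,e_I\rangle.
\end{equation}
We will show that $\Phi$ is not too large, and that $\tr(\rho_k\Phi)$ is not too small.

\begin{lem}\label{sup}
There is a constant $C_0$ such that $\|f(g)\|\leq d^{C_0}$ for all $g\in U$. In particular $\|\Phi\|\leq d^{C_0}$.
\end{lem}

\begin{proof}
The function $\varphi_2$ is real analytic and not identically zero on the compact connected manifold $U$. So it satisfies the standard sublevel set estimate:
\begin{equation}\label{sublevel}
\vol\{g\in U\mid|\varphi_2(g)|<t\}=O(t^c).
\end{equation}
Suppose $\|f\|$ attains its maximum on $U$ at $g_0$. All weights of $H_k$ are weights of $V_1^{\otimes kd}$. So $t\mapsto f(g_0\exp t\xi)$ is an exponential sum with frequencies at most $kd|\xi|$ in absolute value. By Bernstein's inequality for such sums, its derivative has norm at most $kd|\xi|\,\|f(g_0)\|$. Hence $\|f(g_0\exp\xi)\|\geq\frac12\|f(g_0)\|$ whenever $|\xi|\leq1/(2kd)$.

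These points fill a set of volume at least $d^{-O(1)}$. By (\ref{sublevel}), one of them has $|\varphi_2|\geq d^{-O(1)}$. At that point $\|f\|\leq d^{O(1)}$, by (\ref{coefficient}).
\end{proof}

\begin{lem}\label{gauss}
For $g\in U$, one has:
\begin{equation}\label{decay}
|D(g)|\leq\exp\big(-c\kappa\,\delta(g)^2\big).
\end{equation}
For $\xi\in\fu$ with $d|\xi|\leq\frac12$, one has:
\begin{equation}\label{taylor}
\overline{\psi(\exp\xi)}\,D(\exp\xi)=\big(1+O(\kappa d|\xi|^2)\big)\exp\big(-\tfrac12\mathsf q(\xi)+O(\kappa d^3|\xi|^3)\big),
\end{equation}
where $\mathsf q$ is a real quadratic form with $0\leq\mathsf q(\xi)\leq\kappa d^2|\xi|^2$.
\end{lem}

\begin{proof}
Put:
\[ Y_1=1-\Gamma+\Gamma^{1/2}g\Gamma^{1/2},\qquad Y_2=(1-\Gamma)^{1/2}(g-1)\Gamma^{1/2}. \]
Then $D(g)=\det Y_1$. The operators $Y_1,Y_2$ form the first block column of the conjugate of $g\oplus1$ by the unitary involution:
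\[ \begin{pmatrix}\Gamma^{1/2}&(1-\Gamma)^{1/2}\\(1-\Gamma)^{1/2}&-\Gamma^{1/2}\end{pmatrix}. \]
So $Y_1^*Y_1+Y_2^*Y_2=1$, and $|D(g)|^2=\det(1-Y_2^*Y_2)\leq\exp(-\|Y_2\|_2^2)$. By Proposition \ref{Gamma} (b) and Lemma \ref{spread}:
\[ \|Y_2\|_2^2\geq\frac1{4B^2}\,\frac kN\Big(1-\frac kN\Big)\|P_W(g-1)P_W\|_2^2\geq c\kappa\,\delta(g)^2. \]
This proves (\ref{decay}).

Now let $g=\exp\xi$. We have:
\[ D(g)=\det\big(1+(g-1)\Gamma\big)=\det(g)\cdot\det\big(1+(g^{-1}-1)(1-\Gamma)\big). \]
Expand the trace of the logarithm, using the first expression if $k\leq N/2$ and the second otherwise. Since $\|\Gamma\|_1=k$ and $\|1-\Gamma\|_1=N-k$, we get:
\[ \log D(g)=\tr(\Gamma\xi)-\tfrac12\mathsf q(\xi)+O(\kappa d^3|\xi|^3),\qquad \mathsf q(\xi)=\|(1-\Gamma)^{1/2}\xi\,\Gamma^{1/2}\|_2^2. \]
The form $\mathsf q$ satisfies the stated bounds, and $\tr(\Gamma\xi)=\lambda(\xi)$ by Proposition \ref{Gamma} (a).

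It remains to expand $\psi$. The operator $\xi'=\xi-\lambda(\xi)$ is skew-Hermitian and $\langle\xi'v_\lambda,v_\lambda\rangle=0$. Hence:
\[ |e^{-\lambda(\xi)}\psi(g)-1|\leq\tfrac12\|\xi'v_\lambda\|^2. \]
The vector $\xi'v_\lambda$ is a combination, with coefficients $O(|\xi|)$, of the vectors $f_\gamma v_\lambda$. Here $f_\gamma$ is the lowering operator of a positive root $\gamma$, and $\|f_\gamma v_\lambda\|^2=\langle\lambda,\gamma^\vee\rangle$. Since $\sum\mu_i$ is a character of $G$:
\[ \langle\lambda,\gamma^\vee\rangle=\sum t_i\langle\mu_i,\gamma^\vee\rangle=-\sum(1-t_i)\langle\mu_i,\gamma^\vee\rangle=O(\kappa d). \]
As $\lambda(\xi)$ is purely imaginary, (\ref{taylor}) follows.
\end{proof}

\begin{lem}\label{trace}
There is a constant $C_1$ such that $|\tr(\rho_k\Phi)|\geq d^{-C_1}$ when $C$ is sufficiently large.
\end{lem}

\begin{proof}
Let $u=\dim U$ and $C_1=(n+2)u$. Write $\ell=\varphi_1/\varphi_2$, and let $U'=\{g\in U\mid|\varphi_2(g)|\geq d^{-C_2}\}$. By Lemma \ref{sup} and (\ref{sublevel}), we can fix $C_2$ so that the complement of $U'$ contributes $O(d^{-C_1-1})$ to $\tr(\rho_k\Phi)$.

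On $U'$ we have $\ell=O(d^{C_2})$, and Lemma \ref{key} gives:
\[ \tr(\rho_kf(g))=\ell(g)\big(D_k(g)+O(e^{-cd})\big), \]
where $D_k$ is the part of the sum (\ref{D}) that is homogeneous of degree $kd$. The set $U'$ and the function $\ell$ are invariant under unit scalars, and $\psi$ is homogeneous of degree $kd$. So the other homogeneous parts of $D$ integrate to zero against $\overline\psi\ell$ on $U'$, and:
\begin{equation}\label{integral}
\tr(\rho_k\Phi)=\int_{U'}\overline\psi\,\ell\,D\ dg+O(d^{-C_1-1}).
\end{equation}

By (\ref{decay}), the region $\delta(g)\geq\frac14$ contributes $O(d^{C_2}e^{-c\kappa})$. This is $O(d^{-C_1-1})$ for large $C$, since $\kappa\geq\frac12C\log d$. The region $\delta(g)<\frac14$ consists of $d$ disjoint balls around the $d$-th roots of unity. They lie in $U'$, and they contribute equally.

On the ball around $1$, substitute $g=\exp\big(\zeta/(d\sqrt\kappa)\big)$ with $\zeta\in\fu$. Haar measure becomes $(d\sqrt\kappa)^{-u}(1+O(1/d))\,d\zeta$, for a fixed Lebesgue measure $d\zeta$. Also $\ell=1+O(1/d)$ on this ball. By Lemma \ref{gauss}, the integrand is $O(e^{-c|\zeta|^2})$ throughout. On any fixed bounded set of $\zeta$, it equals:
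\[ e^{-\mathsf q/2}\,\big(1+O(d^{-1}+\kappa^{-1/2})\big),\qquad 0\leq\mathsf q\leq|\zeta|^2. \]
Choose first a large bounded set, and then $C$ large. The real part of the integral over the ball is then at least $c\,(d\sqrt\kappa)^{-u}$, which exceeds $2d^{-C_1}$. The lemma now follows from (\ref{integral}).
\end{proof}

\begin{thm}\label{main}
Fix $1\leq q\leq n$ and $0<\eps<1$. There is a constant $C$ such that in the range (\ref{range}):
\begin{enumerate}[(i)]
\item every weight of $K_{p,q}(X;L_d)$ lies in $\Sigma_{p+q,d}(1+\eps)$;
\item every dominant weight $\lambda\in\Sigma_{p+q,d}(1-\eps)$ occurs as a highest weight in $K_{p,q}(X;L_d)$, and $|\log m_\lambda-S_d(\lambda)|\leq\eps\,S_d(\lambda)$.
\end{enumerate}
\end{thm}

\begin{proof}
A weight of $K_{p,q}$ is a weight of $\wedge^pV\otimes V_{qd}$. It has degree $kd$ and lies within $O(d)$ of $\Sigma_{k,d}$. By Lemma \ref{ball}, $\Sigma_{k,d}$ contains the ball of radius $c\kappa d$ around $k\bar\mu$ in the hyperplane of degree $kd$. Since $\kappa$ is large, (i) follows.

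In (ii), we have $m_\lambda\geq1$ by (\ref{rank}) and Lemma \ref{trace}. For the estimates, write $S=S_d(\lambda)$. By (\ref{Slower}), $S\geq\eps\kappa\log2$. So any term $O(\log d)$ is at most $\frac\eps8S$ when $C$ is large.

We prove the lower bound first. Put $S'=\sum\h(\tau_i)$. If $|I|=k-\dim E$, then $|I|=\sum\tau_i$, and therefore:
\[ \log\rho(I)+S'=\sum_i(\mathbf 1_{i\in I}-\tau_i)\,b_i,\qquad b_i=\log\frac{\tau_i}{1-\tau_i}-\log\frac k{N-k}. \]
The $b_i$ are bounded, by Proposition \ref{Gamma} (b). For a random set $I$ with law $\rho$, the right side is a sum of bounded independent variables of mean zero, with total variance $O(\kappa)$. By the Bernstein--Chernoff bound, it exceeds $\frac\eps8S\geq c\kappa$ with probability at most $e^{-c\kappa}$. Hence $\rho_k=\rho'+\rho''$, with $\rho'$ and $\rho''$ nonnegative diagonal operators such that:
\[ \|\rho'\|\leq e^{-S'+\eps S/8},\qquad \tr\rho''\leq e^{-c\kappa}. \]
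Lemmas \ref{sup} and \ref{trace}, together with (\ref{rank}), now give:
\[ d^{-C_1}\leq|\tr(\rho_k\Phi)|\leq m_\lambda\,d^{C_0}e^{-S'+\eps S/8}+d^{C_0}e^{-c\kappa}. \]
The last term is at most $\frac12d^{-C_1}$ for large $C$. Using Proposition \ref{Gamma} (c), we get:
\[ \log m_\lambda\geq S'-\tfrac\eps8S-O(\log d)\geq(1-\eps)S. \]

For the upper bound, note that the $\nu$-weight space of $\wedge^pV$ has dimension at most $e^{S_d(\nu)}$. Indeed, take a uniformly random subset of $\{1,\dots,N\}$ whose weights add up to $\nu$, and let $t_i$ be the probability that it contains $i$. Then $\sum t_i\mu_i=\nu$, and the entropy of the random subset is at most $\sum\h(t_i)$.

Only weights $\nu=\lambda+O(d)$ contribute to the $\lambda$-weight space of $\wedge^pV\otimes V_{qd}$. For such $\nu$, write $\lambda=(1-\frac\eps4)\nu+\frac\eps4\lambda'$, so that $\lambda'=\lambda+O(d)$. By Lemma \ref{ball}, $\lambda'$ lies in the domain of the nonnegative concave function $S_d$. So $S\geq(1-\frac\eps4)S_d(\nu)$, and:
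\[ \log m_\lambda\leq(1+\tfrac\eps2)S+\log\dim V_{qd}\leq(1+\eps)S. \qedhere \]
\end{proof}

\begin{rmk}
The polytope and the entropy depend on $p$ and $q$ only through $p+q$. So if $k/r_d$ stays away from $0$ and $1$, almost every irreducible representation that occurs in one of $K_{k-1,1},\dots,K_{k-n,n}$ occurs in all of them. Examples of such repetition for $\P^2$ were found by computer in \cite{BEGY}. Asymptotically, it is the typical behavior.
\end{rmk}

\section{The limit shape $\Delta(a)$}

It is known that the measures $\mathsf m_d=\frac1N\sum_i\delta_{\mu_i/d}$ converge weakly to a probability measure $\mathsf m$ on $\Delta$; see \cite{BP,O}. This is the measure used to define $\Delta(a)$ in the Introduction.

\begin{thm}\label{shape}
Fix $1\leq q\leq n$. Suppose that $p/r_d\ra a\in[0,1)$ and $p/(d^{q-1}+\log d)\ra\infty$. Then the highest weights of $K_{p,q}(X;L_d)$, divided by $(p+q)d$, converge in the Hausdorff metric to the dominant part of $\Delta(a)$. Their number is asymptotic to $|\mathsf W|^{-1}\vol\Delta(a)\,(pd)^{\dim\Delta}$.
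\end{thm}

\begin{proof}
Let $k=p+q$. We first check that $\Sigma_{k,d}/(kd)\ra\Delta(a)$. The support function of $\Sigma_{k,d}/(kd)$ at $y$ is the average of the $k$ largest numbers $\langle\mu_i/d,y\rangle$. This average equals:
\[ \min_{s}\Big(s+\frac Nk\int\max(\langle x,y\rangle-s,0)\,d\mathsf m_d(x)\Big), \]
where $s$ runs over the values of $y$ on $\Delta$. If $a>0$, this converges to the same expression with $1/a$ and $\mathsf m$ in place of $N/k$ and $\mathsf m_d$, which is the support function of $\Delta(a)$. If $a=0$, it converges to the support function of $\Delta$. Indeed, we saw in the proof of Lemma \ref{balanced} that each neighborhood of a vertex contains a positive proportion of the points $\mu_i/d$.

The convex set $\Delta(a)$ is $\mathsf W$-invariant, and it has the same dimension as $\Delta$ by Lemma \ref{ball}. So its dominant part is a convex body of volume $\vol\Delta(a)/|\mathsf W|$. For every $\eps$, condition (\ref{range}) holds for large $d$. By Theorem \ref{main}, the set of highest weights then lies between the sets of dominant weights in $\Sigma_{k,d}(1-\eps)$ and in $\Sigma_{k,d}(1+\eps)$. Both assertions follow by letting $d\ra\infty$ and then $\eps\ra0$.
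\end{proof}

\begin{cor}\label{veronese}
Let $X=\P^n$, $A=\O(1)$ and $1\leq q\leq n$.
\begin{enumerate}[(i)]
\item If $p/(d^{q-1}+\log d)\ra\infty$ and $p/d^n\ra0$, then $K_{p,q}$ contains $\mathbb S_\lambda\C^{n+1}$ for a proportion tending to $1$ of the partitions $\lambda$ of $(p+q)d$ with at most $n+1$ parts.
\item There is a constant $C$ such that in the range (\ref{range}), $K_{p,q}$ contains a nonzero $\mathrm{SL}_{n+1}$-invariant if and only if $n+1$ divides $(p+q)d$.
\end{enumerate}
\end{cor}

\begin{proof}
Here $G=\GL_{n+1}$ and $\Delta$ is the standard simplex. The partitions in (i) are the dominant weights in $(p+q)d\cdot\Delta$, so (i) is the case $a=0$ of Theorem \ref{shape}. An invariant spans a copy of the one-dimensional representation of weight $(p+q)\bar\mu=\frac{(p+q)d}{n+1}(1,\dots,1)$. This point is integral exactly under the stated divisibility condition. It lies in $\Sigma_{p+q,d}(\frac12)$, so (ii) follows from Theorem \ref{main}.
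\end{proof}

\begin{exap}
For $\P^n$, the measure $\mathsf m$ is uniform on the simplex. As in \cite[Section 5]{Z}, the extreme point of $\Delta(a)$ in a given direction is the center of mass of the cap of mass $a$ in that direction. The cap on which the first coordinate is at least $s$ has mass $(1-s)^n$, and the first coordinate of its center of mass is $s+\frac{1-s}{n+1}$. So if $p/r_d\ra a\in(0,1)$, then for every $1\leq q\leq n$, the longest first row of a Young diagram occurring in $K_{p,q}(\P^n;\O(d))$ has length asymptotic to:
\[ \Big(1-\frac n{n+1}\,a^{1/n}\Big)\,pd. \]
\end{exap}

\end{document}
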